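# Sharp storage capacity of a sequence memory with imbalanced spike-timing-dependent plasticity

Claude

*Autonomous unpublished manuscript*

## Abstract

Spike-timing-dependent plasticity (STDP) can store a sequence of activity patterns in a recurrent network. Using an approximate theory at a fixed firing threshold, Matsumoto and Okada found that an imbalance $\epsilon$ between potentiation and depression limits the sequence to order $1/|\epsilon|$ patterns. We prove that the same network, with a retuned constant threshold and a cue of matched activity, has capacity

$$
p_*=\frac{(1-2f)^2\,N}{8f(1-f)\,(2+f^2N\epsilon^2)\,\ln M},\qquad M=\frac{N|\epsilon|}{2+f^2N\epsilon^2},
$$

as $\epsilon\to0$ and $N|\epsilon|\to\infty$. Here $N$ is the number of neurons and $f\le1/3$ is the coding level. For large networks, $p_*$ has order $1/(\epsilon^2\ln(1/|\epsilon|))$. The constant is sharp: below $p_*$ replay continues forever, and above it, whatever the threshold, a slightly perturbed cue makes the activity collapse within two steps. We also find the sharp capacity under activity feedback, and prove that no threshold common to all neurons sustains retrieval beyond order $1/\epsilon^2$ patterns.

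## Keywords

spike-timing-dependent plasticity; LTP/LTD imbalance; sequence memory; storage capacity; threshold control; large deviations

## 1 Introduction

The sign of synaptic change depends on the order of spikes. A presynaptic spike shortly before a postsynaptic one produces long-term potentiation (LTP), and the reverse order produces long-term depression (LTD) (Markram et al., 1997; Bi and Poo, 1998). When the two effects cancel, this rule acts like the covariance rule and stores a number of sequential patterns proportional to the network size (Matsumoto and Okada, 2002a). Zero-mean fluctuations of the balance preserve this scaling (Matsumoto and Okada, 2002b). A systematic imbalance $\epsilon$ is more damaging. Matsumoto and Okada (2002c) treated it by statistical neurodynamics and obtained a capacity per neuron $\alpha_C=O(1/(N\epsilon))$ for large $N\epsilon$. They used the same threshold at every $\epsilon$ and neglected the variation of the imbalance term between neurons.

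Mean-field theories of sequence retrieval are well developed for centred learning rules (Düring et al., 1998; Aguilera and De Martino, 2026). For uncentred rules and static memories, signal-to-noise calculations show that correlations among the incoming weights of a neuron bound the capacity (Dayan and Willshaw, 1991; Chechik et al., 2001). Such a one-step calculation already suggests the scale $\epsilon^{-2}$, but does not decide whether repeated retrieval is stable. In mean-field models with binary synapses, replay becomes unstable near capacity and feedback inhibition can rescue it (Leibold and Kempter, 2006; Kammerer et al., 2013). Sakurai et al. (2026) also use an activity-dependent threshold to cancel the mean cross-talk, in a dense associative memory. We know of no earlier improvement of the $1/|\epsilon|$ law for the STDP network.

In this paper we determine the capacity of that network rigorously, for unlimited retrieval time. The main result is the sharp value $p_*$ for a constant threshold. It exceeds $1/|\epsilon|$ by a diverging factor of order $M/\ln M$ whenever $\epsilon\to0$ and $N|\epsilon|\to\infty$. We also recover the $1/|\epsilon|$ law, with its exact constant, for a threshold that is not retuned. Our use of error-tolerant retrieval and of union bounds over sets of errors follows Newman (1988) and Komlós and Paturi (1988).

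Section 2 defines the model. Section 3 separates the signal from the noise and shows how errors propagate. Section 4 states and proves the capacity theorems, and Section 5 discusses them. The Appendix derives the noise estimates.

## 2 Model

We use the network of Matsumoto and Okada (2002c). It has $N$ neurons $x_i(t)\in\{0,1\}$, updated in parallel by

$$
x_i(t+1)=F\Big(\sum_{j=1}^NJ_{ij}x_j(t)-\theta\Big),\tag{1}
$$

where $F(u)=1$ for $u\ge0$ and $F(u)=0$ otherwise. The pattern bits $\xi_i^\mu\in\{0,1\}$ are independent with mean $f$, and the index $\mu$ is read modulo $p$. With $v=f(1-f)$, the weights are

$$
J_{ij}=\frac1{Nv}\sum_{\mu=1}^p\big(\xi_i^{\mu+1}-(1+\epsilon)\xi_i^{\mu-1}\big)\xi_j^\mu.\tag{2}
$$

The loading rate is $\alpha=p/N$. Let $X$ be the $N\times p$ matrix with entries $\bar\xi_i^\mu=\xi_i^\mu-f$. The activity and overlaps of any real vector $x$ are

$$
q(x)=\frac1N\sum_jx_j,\qquad m^\mu(x)=\frac1{Nv}\sum_j\bar\xi_j^\mu x_j .
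$$

We write $d$ for Hamming distance and $\|\cdot\|$ for the Euclidean or operator norm.

Throughout, $0<f\le1/3$ is fixed and $N\to\infty$. The parameters $\epsilon\ne0$ and $p$ depend on $N$, with $\epsilon\to0$, $p\to\infty$ and $p\le N$. The imbalance may have either sign. "With high probability" (w.h.p.) means with probability tending to one. Constants $C$ depend only on $f$ and on parameters declared fixed. All $o(1)$ terms are uniform over states, thresholds and pattern indices.

## 3 Theory

Three quantities govern the dynamics:

$$
\Delta=\frac12-f,\qquad \kappa=\frac{\epsilon pf}{1-f},\qquad \sigma^2=vp\Big(\frac2N+f^2\epsilon^2\Big).\tag{3}
$$

They are the signal margin, the gain with which activity shifts the threshold, and the noise variance.

### 3.1 The Case where Noise is Absent

We begin with an exact decomposition. Since $(Nv)^{-1}\sum_j\xi_j^\mu x_j=m^\mu(x)+q(x)/(1-f)$, shifting indices in (2) gives $(Jx)_i=\sum_\nu\xi_i^\nu a^\nu(x)$, where

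$$
a^\nu(x)=m^{\nu-1}(x)-(1+\epsilon)m^{\nu+1}(x)-\frac{\epsilon q(x)}{1-f}.
$$

Substituting $\xi=\bar\xi+f$, we obtain

$$
(Jx)_i=V_i(x)-H(x),\qquad V(x)=Xa(x),\qquad H(x)=\kappa q(x)+\epsilon f\sum_\nu m^\nu(x).\tag{4}
$$

All these maps are linear. A neuron fires when $V_i(x)$ reaches the *effective threshold* $h=\theta+H(x)$.

The network does not reproduce $\xi^\mu$ itself, because LTD silences the neurons that were active two patterns earlier. The retrieval states are

$$
\eta_i^\mu=\xi_i^\mu(1-\xi_i^{\mu-2}).
$$

The mean activity of $\eta^\mu$ is $v$. Its mean overlap is $1-f$ with $\xi^\mu$, $-f$ with $\xi^{\mu-2}$, and zero with every other pattern. Let $e_\nu$ denote the coordinate vectors, and define $b^\mu\in\mathbb R^p$ by

$$
a(\eta^\mu)=(1-f)e_{\mu+1}-e_{\mu-1}+fe_{\mu-3}+b^\mu .
$$

The three displayed coefficients sum to zero, so

$$
V(\eta^\mu)=s^\mu+Xb^\mu,\qquad s_i^\mu=(1-f)\xi_i^{\mu+1}-\xi_i^{\mu-1}+f\xi_i^{\mu-3}.\tag{5}
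$$

The signal $s_i^\mu$ takes the seven values $-1,\,-1+f,\,-f,\,0,\,f,\,1-f,\,1$. Checking the eight combinations of bits gives

$$
s_i^\mu\ge\tfrac12+\Delta\ \text{ if }\eta_i^{\mu+1}=1,\qquad s_i^\mu\le\tfrac12-\Delta\ \text{ if }\eta_i^{\mu+1}=0.\tag{6}
$$

Without the noise $Xb^\mu$, any effective threshold in $(f,1-f)$ therefore maps $\eta^\mu$ to $\eta^{\mu+1}$.

### 3.2 The Case where Noise is Present

Retrieval errors depend on the stored patterns, so they cannot be treated as fresh noise at each step. We use estimates that hold for all error configurations at once. Lemmas 1–4 are proved in the Appendix.

**Lemma 1.** *W.h.p. $\|X\|\le C\sqrt N$. If $\sigma\le1$, then w.h.p. the following hold for all $1\le k\le N$, all $w\in\{-1,0,1\}^N$ with at most $2k$ nonzero entries, and all sets $A$ of $k$ neurons:*

$$
\|a(w)\|^2\le Ck/N,\qquad \|V(w)\|^2\le Ck,\qquad |H(w)-\kappa q(w)|\le C\sigma,\tag{7}
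$$

$$
\sum_{i\in A}|V_i(w)|\le Ck\Big(\sigma^2+\frac kN\ln\frac{eN}k\Big).\tag{8}
$$

**Lemma 2.** *Put $\beta=|\epsilon|+\sqrt{\ln N/N}$. W.h.p., for all $\mu$,*

$$
|q(\eta^\mu)-v|\le C\sqrt{\ln N/N},\qquad \|b^\mu\|_\infty\le C\beta,\qquad v\|b^\mu\|^2=(1+o(1))\sigma^2+O(\beta^2).
$$

We say that property $E(\tau,R)$ holds if

$$
\sum_{i\in A}|(Xb^\mu)_i|\le\tau|A|\qquad\text{for all $\mu$ and all sets $A$ with }|A|\ge R.
$$

By Lemmas 1 and 2 and the Cauchy–Schwarz inequality, it holds w.h.p. whenever

$$
C(\sigma+\beta)\sqrt{N/R}\le\tau.\tag{9}
$$

Sharp constants require more precise estimates. Fix $c>0$, and suppose that $L=L_N$ and the integer $R=R_N$ satisfy

$$
L\to\infty,\quad |\epsilon|L\to0,\quad \sigma^2=(c+o(1))\frac{\Delta^2}{2L},\quad R\ge\ln N,\quad \ln\frac NR=(1+o(1))L.\tag{10}
$$

**Lemma 3.** *Under (10), $E(\tau,R)$ holds w.h.p. for every fixed $\tau>\Delta\sqrt c$.*

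**Lemma 4.** *Assume (10). Let $s$ be one of the seven signal values, and let $I$ be a fixed open interval containing a point at distance less than $\Delta\sqrt c$ from $s$. There is a fixed $\lambda>0$ such that, w.h.p., at least $e^{\lambda L}R$ neurons have $s_i^1=s$ and $V_i(\eta^1)\in I$.*

The next lemma is deterministic, so it can be applied at every time step without further loss of probability.

**Lemma 5.** *Fix $0<\tau<\tau'\le\Delta$. There is $\rho\in(0,f/10)$ with the following property. Suppose that (8) and $E(\tau,R)$ hold and that $\sigma^2\le\rho$. If*

$$
R\le k\le\rho N,\qquad d(x,\eta^\mu)\le2k,\qquad |h-\tfrac12|\le\Delta-\tau',
$$

*then the state $y_i=F(V_i(x)-h)$ satisfies $d(y,\eta^{\mu+1})<k$.*

*Proof.* Otherwise, choose a set $A$ of $k$ wrong neurons. By (6), each has $|V_i(x)-s_i^\mu|\ge\tau'$. Since $V(x)-s^\mu=Xb^\mu+V(x-\eta^\mu)$, summing over $A$ gives

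$$
\tau'k\le\tau k+Ck\big(\rho+\rho\ln(e/\rho)\big).
$$

This is false for sufficiently small $\rho$. ∎

## 4 Results

We say that the network *replays with radius $R$* if, for every $\mu$, each trajectory with $d(x(1),\eta^\mu)\le R$ satisfies $d(x(t),\eta^{\mu+t-1})\le R$ for all $t\ge1$. When $R=o(N)$, the overlap with the current pattern then stays at $1-f+o(1)$.

### 4.1 A Threshold that is not Retuned

**Proposition 1.** *Fix $\theta\in(f,1-f)$, and let $N|\epsilon|\to\infty$ and $\epsilon p\to\Lambda\in\mathbb R$. For every sufficiently small fixed $\delta>0$, the network replays with radius $\lfloor\delta N\rfloor$ w.h.p. if*

$$
-\frac{\theta-f}{f^2}<\Lambda<\frac{1-f-\theta}{f^2},
$$

*and w.h.p. fails to do so if $\Lambda$ lies outside the closure of this interval.*

*Proof.* Here $\sigma\to0$. Within distance $\delta N$ of $\eta^\mu$, the effective threshold is $\theta+\Lambda f^2+O(\delta)+o(1)$. In the first case it lies strictly inside $(f,1-f)$, and (9) and Lemma 5 apply.

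In the second case it lies strictly outside $[f,1-f]$. Start from $\eta^1$, for which $\|V(\eta^1)-s^1\|^2=o(N)$. Either almost all neurons with signal $f$, or almost all with signal $1-f$, are updated wrongly. Each group contains a fixed positive fraction of the network. ∎

For $f=0.1$ and $\theta=0.52$ the condition is $-42<\epsilon p<38$. The fit of Matsumoto and Okada (2002c), made at $N=5000$, is $\epsilon p\approx27$. Their scaling law thus describes the drift of the effective threshold out of the signal gap.

### 4.2 The Best Constant Threshold

Define

$$
P(L)=\frac{(1-2f)^2N}{8f(1-f)(2+f^2N\epsilon^2)L},\qquad M=\frac{N|\epsilon|}{2+f^2N\epsilon^2},\qquad p_*=P(\ln M).
$$

The load $p=cP(L)$ corresponds exactly to $\sigma^2=c\Delta^2/(2L)$.

**Theorem 1.** *Let $N|\epsilon|\to\infty$. Fix $c,\gamma>0$, and put $p=\lfloor cp_*\rfloor$ and $R=\lfloor\gamma N/|\kappa|\rfloor$.*

*(i) Suppose $c<1$ and $\gamma<\Delta(1-\sqrt c)$. With the constant threshold*

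$$
\theta=\tfrac12-\epsilon pf^2,
$$

*the network replays with radius $R$ w.h.p. Moreover, let $x(1)$ be obtained from $\xi^1$ by silencing each active neuron independently with probability $f$. Then w.h.p. $d(x(t),\eta^t)\le R$ for all $t\ge2$.*

*(ii) Suppose $c>1$. W.h.p., for every real $\theta$, there is a cue at distance $R$ from $\eta^1$ whose activity at time $2$ or $3$ is $o(1)$ or $1-o(1)$. In particular, no constant threshold gives replay with radius $R$.*

*Proof.* Put $L=\ln M$. Since $1/M=2/(N|\epsilon|)+f^2|\epsilon|$, we have $M\to\infty$, $M\le C/|\epsilon|$ and $M\le C\sqrt N$. Also $|\kappa|$ is asymptotic to a constant times $M/\ln M$. Hence

$$
\ln|\kappa|=(1+o(1))L,\qquad |\kappa|\le C\sqrt N/\ln N,\tag{11}
$$

and (10) holds.

(i) Choose $\Delta\sqrt c<\tau<\tau'<\Delta-\gamma$, and note that $\theta=\frac12-\kappa v$. If $d(x,\eta^\mu)\le R$, then (7), Lemma 2 and (11) give

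$$
|h-\tfrac12|\le|\kappa|\,|q(x)-v|+C\sigma\le\gamma+\frac{C}{\sqrt{\ln N}}+C\sigma\le\Delta-\tau'
$$

for large $N$. Lemmas 3 and 5, with $k=R$, put the next state within distance $R$ of $\eta^{\mu+1}$. Induction proves replay for all times.

The thinned cue has mean activity $v$, mean overlap $1-f$ with $\xi^1$, and mean overlap zero with the other patterns. Its signal is $(1-f)(\xi_i^2-\xi_i^0)$, which satisfies (6) with $\mu=1$. The estimates of Lemmas 2 and 3 hold for this cue too, as explained in the Appendix. The argument of Lemma 5 therefore gives $d(x(2),\eta^2)<R$, and replay follows.

(ii) Form two cues from $\eta^1$, one by activating $R$ silent neurons and the other by silencing $R$ active neurons. By (7), their effective thresholds differ by $2\gamma+o(1)$. Label the cues $x^{(1)},x^{(2)}$ so that these thresholds satisfy $h_1<h_2$, and call the next states $y^{(1)},y^{(2)}$.

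Lemmas 1 and 2 give $\|V(x^{(j)})-s^1\|^2=o(N)$, and $|s_i^1|\le1$. If $h_2\ge1+\Delta$, then $q(y^{(2)})=o(1)$. If $h_1\le-1-\Delta$, then $q(y^{(1)})=1-o(1)$. We may therefore assume $[h_1,h_2]\subset[-1-\Delta,1+\Delta]$.

Consecutive signal values differ by $f$ or $1-2f$. Both gaps are at most $2\Delta$, because $f\le1/3$. Thus every point of $[-1-\Delta,1+\Delta]$ is within $\Delta<\Delta\sqrt c$ of a signal value. Lemma 4 applies simultaneously to the finitely many intervals $(n\gamma/2,(n+1)\gamma/2)$, $n\in\mathbb Z$, in this range. Whatever $\theta$ is, one of these intervals lies in $[h_1+\gamma/4,\,h_2-\gamma/4]$. Call it $I$.

By (7), all but $CR$ neurons satisfy

$$
|V_i(x^{(j)})-V_i(\eta^1)|<\gamma/4\qquad(j=1,2).
$$

Each such neuron has $y_i^{(1)}\ge y_i^{(2)}$, with strict inequality if $V_i(\eta^1)\in I$. Consequently

$$
|\kappa|\big(q(y^{(1)})-q(y^{(2)})\big)\ge\frac{|\kappa|R}N\big(e^{\lambda L}-C\big)\longrightarrow\infty .
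$$

The effective thresholds at time $2$ therefore differ by a diverging amount, so the larger of their absolute values diverges. Every state $y$ satisfies $\|V(y)\|^2\le CN$ by (7). In the corresponding trajectory, all but $o(N)$ neurons thus take the same value at time $3$. ∎

The radius $N/|\kappa|$ has the largest order possible for a constant threshold at these loads. Indeed, if $\gamma>1+\Delta$, one of the two cues in the proof collapses at the first step, even when $c<1$.

The two limiting forms of the capacity are

$$
p_*\sim
\begin{cases}
\dfrac{(1-2f)^2}{16f(1-f)}\,\dfrac{N}{\ln(N|\epsilon|)}, & N^{-1}\ll|\epsilon|\ll N^{-1/2},\\[3mm]
\dfrac{(1-2f)^2}{8f^3(1-f)}\,\dfrac1{\epsilon^2\ln(1/|\epsilon|)}, & N^{-1/2}\ll|\epsilon|\ll1 .
\end{cases}
$$

At $|\epsilon|=N^{-1/2}$, for example, retuning raises the capacity from order $\sqrt N$ to order $N/\ln N$.

### 4.3 A Threshold that Follows the Activity

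We now let the common threshold vary in time. The feedback rule

$$
\theta(t)=\tfrac12-\kappa q(x(t))\tag{12}
$$

gives $h=\frac12+O(\sigma)$ in every state, by (7). It permits a basin of macroscopic radius, and it attains the optimal constant when the tolerated error fraction is small.

**Theorem 2.** *Let $\delta\to0$ with $\delta N\ge\ln N$ and $|\epsilon|\ln(1/\delta)\to0$. Fix $c>0$, and put $p=\lfloor cP(\ln(1/\delta))\rfloor$ and $R=\lceil\delta N\rceil$.*

*(i) If $c<1$, there is a fixed $\rho>0$ such that w.h.p. every trajectory under (12) with $d(x(1),\eta^\mu)\le\rho N$ satisfies*

$$
d(x(t+1),\eta^{\mu+t})\le\max\{R,\,2^{-t}\rho N\}\qquad\text{for all }t\ge0.
$$

*(ii) If $c>1$, then w.h.p. no state within distance $R$ of $\eta^1$ is mapped within distance $R$ of $\eta^2$ by any threshold.*

*Proof.* Condition (10) holds with $L=\ln(1/\delta)$.

(i) Choose $\Delta\sqrt c<\tau<\tau'<\Delta$ and use Lemma 3. If the current distance is $D\le\rho N$, apply Lemma 5 with $k=\max\{R,\lceil D/2\rceil\}$. The next distance is at most $\max\{R,D/2\}$.

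(ii) Choose $\ell>0$ with $\Delta+\ell<\Delta\sqrt c$. Lemma 4 supplies two groups, each of at least $e^{\lambda L}R$ neurons. The first has $s_i^1=f$ and $V_i(\eta^1)>\frac12+\ell$. The second has $s_i^1=1-f$ and $V_i(\eta^1)<\frac12-\ell$.

If $d(x,\eta^1)\le R$, then (7) shows that all but $CR$ neurons have $|V_i(x)-V_i(\eta^1)|\le\ell$. Apart from these exceptions, the first group fires wrongly when $h\le\frac12$, and the second is wrongly silent when $h>\frac12$. Either case gives more than $R$ errors. ∎

Finally, we ask only for a macroscopic overlap. The upper bound below places no restriction on the cue or on how the threshold is chosen.

**Theorem 3.** *(i) There are $c_0,\rho>0$, depending only on $f$, such that if $p\le c_0\min\{N,\epsilon^{-2}\}$, then w.h.p. the network under (12) replays with radius $\lfloor\rho N\rfloor$. The overlap with the current pattern stays above $1/2$.*

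*(ii) W.h.p., for every state $x\ne0$ and every real $\theta$, the next state $y$ satisfies*

$$
\max_\nu|m^\nu(y)|\le C\Big[\big(q(x)\epsilon^2p\big)^{-1/3}+\sqrt{\ln N/N}\Big].\tag{13}
$$

*Hence, for fixed $m_0>0$, two successive states can both have overlap at least $m_0$ with stored patterns only if $p\le Cm_0^{-4}\epsilon^{-2}$, where $C$ depends only on $f$.*

*Proof.* (i) Take $\tau=\Delta/3$, $\tau'=2\Delta/3$ and $R=\lfloor\rho N\rfloor$, with $\rho$ from Lemma 5. Since $\sigma^2\le Cc_0$, a small enough $c_0$ ensures (9), $\sigma^2\le\rho$ and $|h-\frac12|\le\Delta/3$. Lemma 5 gives replay. The overlap is at least $1-f-\rho/f-o(1)>1/2$.

(ii) Put $S_i=\sum_\nu\bar\xi_i^\nu$, $q=q(x)$ and $B=\epsilon q/(1-f)$. Equation (4) and the bound $\|X\|\le C\sqrt N$ give

$$
V_i(x)=W_i-BS_i,\qquad \|W\|^2\le CNq,
$$

where $W$ collects the terms containing overlaps. Each $S_i$ is a centred binomial variable, with point masses at most $C/\sqrt p$. For any interval $I$, this fact and exchangeability of the patterns give

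$$
\Pr(S_i\in I)\le\frac{C(|I|+1)}{\sqrt p},\qquad
\big|\mathrm E[\bar\xi_i^\nu\mathbf 1_{S_i\in I}]\big|=\frac{\big|\mathrm E[S_i\mathbf 1_{S_i\in I}]\big|}p\le\sqrt{\frac vp}.
$$

There are at most $(p+2)^2$ distinct events $\{S_i\in I\}$. By Hoeffding's inequality and a union bound, w.h.p. the corresponding averages over neurons are within $C\sqrt{\ln N/N}$ of these expectations, for all $I$ and $\nu$.

Compare $y$ with $y_i^0=F(-BS_i-h)$. The latter is the indicator that $S_i$ lies in a half-line, so

$$
\max_\nu|m^\nu(y^0)|\le C\big(p^{-1/2}+\sqrt{\ln N/N}\big).
$$

For any $u>0$, the two states can differ only where $|W_i|>u$ or $|BS_i+h|\le u$. Therefore

$$
\frac{d(y,y^0)}N\le C\Big(\frac q{u^2}+\frac u{|B|\sqrt p}+\frac1{\sqrt p}+\sqrt{\frac{\ln N}N}\Big).
$$

Choose $u=(q|B|\sqrt p)^{1/3}$. Each of the first three terms is then at most $C(q\epsilon^2p)^{-1/3}$. Changing one neuron changes an overlap by at most $1/(fN)$, which proves (13). The last assertion follows because $m^\mu(x)\ge m_0$ implies $q(x)\ge fm_0$. ∎

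## 5 Summary and Discussion

We have determined how the capacity of the imbalanced STDP network depends on its threshold. For $N\epsilon^2\to\infty$, the orders are as follows.

| Threshold | Number of patterns | Limiting effect |
|---|---|---|
| Not retuned | $1/\lvert\epsilon\rvert$ | Drift of the effective threshold |
| Best constant | $1/(\epsilon^2\ln(1/\lvert\epsilon\rvert))$ | Amplification of activity changes |
| Best common control | $1/\epsilon^2$ | Fixed differences between neurons |

The logarithm has a simple interpretation. A change in activity shifts the effective threshold by $\kappa$ times that change. The density of neurons near threshold is roughly $e^{-\Delta^2/(2\sigma^2)}$. The product of these two factors crosses one near $p_*$, and Theorem 1 shows that stability is lost there.

The last row comes from the row sums $S_i$, which carry the fluctuation omitted in the earlier theory. A common threshold cannot cancel them. Going beyond $\epsilon^{-2}$ requires a mechanism outside this class, such as the weight normalization of Chechik et al. (2001).

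The gain at constant threshold requires a cue whose activity is accurate to order $1/|\kappa|$. Thinning the first pattern provides such a cue, and feedback removes the requirement. Theorem 1(ii) concerns stability against perturbed cues and does not exclude isolated, finely tuned trajectories, although these remain subject to Theorem 3(ii). Our constants are asymptotic at fixed $f$, and we have not assessed their accuracy in networks of a few thousand neurons.

## Appendix. Derivation of the Noise Estimates

Besides Hoeffding's inequality, we use three standard results.

**(T1)** An $n\times p$ matrix with independent centred entries bounded by one has norm at most $C(\sqrt n+\sqrt p+t)$ with probability at least $1-2e^{-t^2}$ (Vershynin, 2018, Theorem 4.4.5).

**(T2)** For independent centred variables $Y_j$ bounded by $K$, with total variance $\Sigma^2$,

$$
\Pr\Big(\sum_jY_j\ge t\Big)\le\exp\Big(-\frac{t^2}{2\Sigma^2+2Kt/3}\Big).
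$$

For at most $n$ independent centred variables of bounded sub-exponential norm, $\Pr(|\sum_jY_j|\ge t)\le2\exp(-\min\{t^2/n,t\}/C)$. These are Bernstein's inequalities (Vershynin, 2018, Section 2.8).

**(T3)** If $\sigma\to0$ and $\sigma^2\ln\mathrm E\,e^{tZ/\sigma^2}\to t^2/2$ for every real $t$, then $\liminf\sigma^2\ln\Pr(Z\in G)\ge-\inf_{z\in G}z^2/2$ for every open set $G$. This is a case of the Gärtner–Ellis theorem (Dembo and Zeitouni, 1998, Theorem 2.3.6).

**Proof of Lemma 1.** Apply (T1) to every set of $n$ rows of $X$, with $t^2=3n\ln(eN/n)$. There are at most $(eN/n)^n$ such sets, so the total failure probability is at most

$$
\sum_{n=1}^N2e^{-2n\ln(eN/n)}\le2N(eN)^{-2}.
$$

Taking $n=N$ gives $\|X\|\le C\sqrt N$, and hence $\|m(w)\|\le C\sqrt{k/N}$. Together with $|q(w)|\le2k/N$ and $|\epsilon|\sqrt p\le C\sigma$, this gives (7).

Put $r=\alpha+(k/N)\ln(eN/k)$. The submatrix bounds give $\|X^{\mathsf T}w\|\le C\sqrt{Nrk}$, so

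$$
\|a(w)\|\le C\big(\sqrt{rk/N}+\sigma k/N\big).
$$

Let $\omega$ be the sign vector of $V(w)$ on $A$, extended by zero. Then $\|X^{\mathsf T}\omega\|\le C\sqrt{Nrk}$ as well, and

$$
\sum_{i\in A}|V_i(w)|=(X^{\mathsf T}\omega)\cdot a(w)\le Ck(r+\sigma\sqrt r)\le Ck(r+\sigma^2).
$$

Since $\alpha\le C\sigma^2$, this is (8). ∎

**Proof of Lemma 2.** Each $q(\eta^\mu)$ and $m^\nu(\eta^\mu)$ is an average of $N$ independent bounded variables. By Hoeffding's inequality, w.h.p. all are within $C\sqrt{\ln N/N}$ of their means. This proves the first two bounds.

Fix $\mu$ and condition on $\xi^\mu$ and $\xi^{\mu-2}$, with $q=q(\eta^\mu)$ obeying the first bound. The other overlaps are independent and centred, with variance $q/(Nv)$ and sub-Gaussian norm at most $C/\sqrt N$. For $\nu\notin\{\mu+1,\mu-1,\mu-3\}$, the entry $b_\nu$ of $b^\mu$ equals $a^\nu(\eta^\mu)$ and involves only those overlaps. Thus

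$$
\mathrm E\,b_\nu^2=\frac{(1+(1+\epsilon)^2)q}{Nv}+\frac{\epsilon^2q^2}{(1-f)^2}=(1+o(1))\frac{\sigma^2}{vp}.
$$

The variables $pb_\nu^2/\sigma^2$ have bounded sub-exponential norm. Each shares an overlap with at most two others, so they split into three classes, each consisting of independent variables. Apply (T2) to each class with $t=p^{3/4}$. The failure probability is at most $6e^{-\sqrt p/C}$, which permits a union bound over $\mu$. The three excluded entries contribute $O(\beta^2)$. ∎

**Proof of Lemma 3.** Under (10), both $\beta$ and $\sqrt{R/N}$ are $o(\sigma^2)$. It suffices to treat $|A|=R$, since larger sets follow by averaging over their subsets of size $R$.

Fix $\mu$, $A$ and signs $\omega\in\{-1,1\}^A$. Let $w$ equal $\eta^\mu$ on $A$ and zero elsewhere, and put $b'=b^\mu-a(w)$. Up to a deterministic vector, $b'$ equals $a(\eta^\mu-w)$. It therefore depends only on the rows of $X$ outside $A$.

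On the events of Lemmas 1 and 2, we have, simultaneously for all $\mu$ and $A$,

$$
\|b'\|_\infty=o(\sigma^2),\qquad v\|b'\|^2\le(1+o(1))\sigma^2,\tag{14}
$$

and $\sum_{i\in A}|V_i(w)|=o(R)$. The error terms here are deterministic.

Choose $\Delta\sqrt c<\tau_1<\tau$. Condition only on the rows outside $A$, and suppose they satisfy (14). The entries in the rows of $A$ are still independent, so (T2) gives

$$
\Pr\Big(\sum_{i\in A}\omega_i(Xb')_i\ge\tau_1R\Big)\le\exp\Big[-\Big(\frac{\tau_1^2}{c\Delta^2}-o(1)\Big)RL\Big].
$$

The number of triples $(\mu,A,\omega)$ is at most $N(2eN/R)^R=\exp[(1+o(1))RL]$, because $R\ge\ln N$. Since $\tau_1^2>c\Delta^2$, the union bound tends to zero. Finally, $Xb^\mu=Xb'+V(w)$ gives $E(\tau,R)$. ∎

For the thinned cue of Theorem 1, regard each neuron's thinning variable as part of its row, and define $b=a(x(1))-(1-f)(e_2-e_0)$. In the proof of Lemma 2, condition on $\xi^1$ and the thinning variables, and exclude the entries $\nu=0,2$. The activity is again $v+O(\sqrt{\ln N/N})$, so the variance calculation is unchanged. Each coordinate of the cue depends only on its own row, so the proof of Lemma 3 also applies unchanged.

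**Proof of Lemma 4.** Condition on $\xi^1$ and on every row $j$ with $\xi_j^1=1$. This determines $\eta^1$ and $b=b^1$. W.h.p. the bounds of Lemma 2 hold for $b$ and at least $N/2$ rows remain. These rows are independent and identically distributed, and their entries outside column $1$ retain their original law.

For a remaining row, $s_i^1$ depends only on columns $2,0,-2$, and it equals $s$ with probability at least $f^3$. The variable

$$
Z=\sum_{\nu\notin\{1,2,0,-2\}}b_\nu\bar\xi_i^\nu
$$

is independent of $s_i^1$, and $V_i(\eta^1)=s_i^1+Z+o(1)$. We have $\ln\mathrm E\,e^{u\bar\xi}=vu^2/2+O(|u|^3)$ as $u\to0$. Since $\|b\|_\infty=o(\sigma^2)$ and $v\|b\|^2=(1+o(1))\sigma^2$, the hypothesis of (T3) holds. It holds along every sequence of vectors $b$ obeying these bounds, so the resulting estimate is uniform in the conditioning.

Choose $z$ with $s+z\in I$ and $|z|<\Delta\sqrt c$, and apply (T3) to a small neighbourhood of $z$. Each remaining row has $s_i^1=s$ and $V_i(\eta^1)\in I$ with probability at least

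$$
\exp\Big[-\Big(\frac{z^2}{c\Delta^2}+o(1)\Big)L\Big].
$$

As $R=Ne^{-(1+o(1))L}$, the number of such rows is binomial with mean at least $e^{2\lambda L}R$ for some fixed $\lambda>0$. Chebyshev's inequality completes the proof. ∎

## References

Aguilera, M., and De Martino, D. (2026). Storing infinite dynamical attractors in nonreciprocal associative neural networks. arXiv:2609.07341.

Bi, G.-Q., and Poo, M.-M. (1998). Synaptic modifications in cultured hippocampal neurons: dependence on spike timing, synaptic strength, and postsynaptic cell type. *Journal of Neuroscience*, 18, 10464–10472.

Chechik, G., Meilijson, I., and Ruppin, E. (2001). Effective neuronal learning with ineffective Hebbian learning rules. *Neural Computation*, 13, 817–840.

Dayan, P., and Willshaw, D. J. (1991). Optimising synaptic learning rules in linear associative memories. *Biological Cybernetics*, 65, 253–265.

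Dembo, A., and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.

Düring, A., Coolen, A. C. C., and Sherrington, D. (1998). Phase diagram and storage capacity of sequence processing neural networks. *Journal of Physics A*, 31, 8607–8621.

Kammerer, A., Tejero-Cantero, Á., and Leibold, C. (2013). Inhibition enhances memory capacity: optimal feedback, transient replay and oscillations. *Journal of Computational Neuroscience*, 34, 125–136.

Komlós, J., and Paturi, R. (1988). Convergence results in an associative memory model. *Neural Networks*, 1, 239–250.

Leibold, C., and Kempter, R. (2006). Memory capacity for sequences in a recurrent network with biological constraints. *Neural Computation*, 18, 904–941.

Markram, H., Lübke, J., Frotscher, M., and Sakmann, B. (1997). Regulation of synaptic efficacy by coincidence of postsynaptic APs and EPSPs. *Science*, 275, 213–215.

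Matsumoto, N., and Okada, M. (2002a). Self-regulation mechanism of temporally asymmetric Hebbian plasticity. *Neural Computation*, 14, 2883–2902.

Matsumoto, N., and Okada, M. (2002b). Robustness of retrieval properties against imbalance between long-term potentiation and depression of spike-timing-dependent plasticity. arXiv:cond-mat/0208079.

Matsumoto, N., and Okada, M. (2002c). Impact of deviation from precise balance of spike-timing-dependent plasticity. arXiv:cond-mat/0211503.

Newman, C. M. (1988). Memory capacity in neural network models: rigorous lower bounds. *Neural Networks*, 1, 223–238.

Sakurai, Y., Shimokawa, T., Iwata, K., and Mimura, K. (2026). Bias-induced crossover in absolute capacity of dense associative memory. arXiv:2609.17477.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.
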